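\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
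\newcommand{\VV}{\mathbb{V}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rd}{\mathrm{R}}
\newcommand{\cH}{\mathrm{H}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\co}{\colon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Dualising sheaves and Knudsen's stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knudsen's identification of \(\bar{\mathscr{M}}_{g,n+1}\) with the universal curve rests on a lemma about the ideal of a section through a node. Ile extended the lemma to Gorenstein curves and the stabilisation construction to plane curve singularities. We prove a version of the lemma for flat families of Cohen-Macaulay pairs of any dimension, and use it to find all stabilisations of a pointed curve. They correspond to the invertible quotients of the log dualising sheaf along the section. It follows that a flat family of curves can be stabilised functorially if and only if its fibres are Gorenstein. We extend Knudsen's isomorphism to the stacks of all log canonically polarised Gorenstein curves, reduced or not, and give its analogue for Cohen-Macaulay curves. In addition we construct versal families for the stabilised curves.
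\end{abstract}
\maketitle

\section{Introduction}
Stabilisation takes an \(n\)-pointed curve \(C\ra S\) with an arbitrary extra section \(\Delta\) and inserts a projective line wherever \(\Delta\) meets a singular or a marked point. Knudsen \cite{knu:83,knu:12} constructed it for nodal curves and proved that it gives an isomorphism from the universal curve over \(\bar{\mathscr{M}}_{g,n}\) to \(\bar{\mathscr{M}}_{g,n+1}\). In this article we determine for which singularities such a construction exists, and what takes its place for the others.

Our point of departure is Ile's generalisation of Knudsen's lemma \cite[6.1]{ile:14}. Let \(S\ra R\) be a flat local homomorphism with \(1\)-dimensional Gorenstein closed fibre, and let \(I\) be the ideal of a section. Then the dual \(I^{*}\) commutes with base change and \(I^{*}/R\cong S\). Flatness of the stabilised curve \(\Proj\Sym I^{*}\) is a separate problem. It is solved in \cite[6.11]{ile:14} for plane curves by means of a matrix factorisation.

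In Theorem \ref{thm.lemma} we remove the Gorenstein condition and the condition on the dimension from the lemma. If \(R\) and \(R/I\) are flat with Cohen-Macaulay fibres, the second of codimension one in the first, then
\begin{equation*}
I^{*}/R\cong\Hom_{R}(\omega_{R/S},\,\omega_{(R/I)/S})\,.
\end{equation*}
In general \(I^{*}\) does not commute with base change. We therefore consider all extensions \(F\) of an invertible \(R/I\)-module by \(R\). Theorem \ref{thm.bubble} shows that \(\Proj\Sym F\) is flat whatever the singularities are, and characterises the modifications which arise in this way.

The main result is Theorem \ref{thm.main}. Let \(\Sigma\) be the divisor of the marked points. For a Cohen-Macaulay curve the stabilisations at \(\Delta\) are in bijection with the invertible quotients of \(\Delta^{*}\omega_{C/S}(\Sigma)\). For a Gorenstein curve there is exactly one. It is given by Knudsen's formula, it is flat, and its fibres are again Gorenstein. Conversely, a flat family of curves which can be stabilised functorially has Gorenstein fibres. So the range of Knudsen's construction is precisely the Gorenstein curves.

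Let \(\G_{g,n}\) be the stack of connected \(n\)-pointed Gorenstein curves of genus \(g\) with \(\omega(\Sigma)\) ample. Such stacks serve as ambient spaces in the Hassett-Keel programme; see \cite{alp/hal:26,tas/viv:26}. Theorem \ref{thm.iso} says that for \(2g-2+n>0\) stabilisation is an isomorphism
\begin{equation*}
\{\text{universal curve over }\G_{g,n}\}\xrightarrow{\ \simeq\ }\G_{g,n+1}\,.
\end{equation*}
The curves need not be reduced or smoothable, and there is no condition on the characteristic. Theorem \ref{thm.polarised} gives the analogue for polarised Cohen-Macaulay curves, where \(\Proj\Sym\omega\) replaces the universal curve. Theorem \ref{thm.versal} continues Ile's result on versal pointed families \cite[6.7]{ile:14}. In the Gorenstein case it says that the total space of a versal family is the base of a versal family for the stabilised curve.

Several special cases are known. Pernice \cite{per:23} constructed the contraction map for curves with \(A_{r}\)-singularities and showed that it is an open immersion into the universal curve; see also \cite{dpv:21}. Fedorchuk \cite[6.1]{fed:14} identified pointed deformations of \(A_{m}\) with deformations of \(D_{m+1}\). For elliptic \(m\)-fold points the relation between total space and base is due to Lekili and Polishchuk \cite[1.1.5]{lek/pol:19}; see also Stevens \cite{ste:25}. Bozlee \cite{boz:26} gives a criterion for a reduced singularity to remain Gorenstein when branches are contracted. For a Gorenstein pair, one affine chart of \(\Proj\Sym I^{*}\) is the unprojection of Kustin and Miller \cite{kus/mil:83}, which is Gorenstein by Papadakis and Reid \cite[1.5]{pap/rei:04}. Variants of Knudsen's construction for nodal or cuspidal curves are studied in \cite{bfmv:14,est/pac:16,zah:21}.

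\section{Preliminaries}
All schemes are noetherian. For a coherent sheaf \(F\) we put \(\PP(F)=\Proj\Sym F\) and \(\VV(F)=\Spec\Sym F\). The dual \(\Hom_{R}(M,R)\) of an \(R\)-module \(M\) is denoted \(M^{*}\).

\subsection{Base change}
We use the following consequence of the theorem of Ogus and Bergman \cite{ogu/ber:72}; see \cite[2.2, 2.3 and 2.7]{ile:14}.
\begin{lem}\label{lem.bc}
Let \(S\ra R\) be a local homomorphism of noetherian local rings with closed fibre \(A\). Let \(M\) and \(N\) be \(S\)-flat finite \(R\)-modules with closed fibres \(M_{0}\) and \(N_{0}\).
\begin{enumerate}
\item[(i)] If \(\Ext^{j}_{A}(M_{0},N_{0})=0\) then \(\Ext^{j}_{R}(M,N)=0\).
\item[(ii)] If \(\Ext^{j+1}_{A}(M_{0},N_{0})=0\) then \(\Ext^{j}_{R}(M,N)\) commutes with every base change \(S\ra S'\). If also \(\Ext^{j-1}_{A}(M_{0},N_{0})=0\) then \(\Ext^{j}_{R}(M,N)\) is \(S\)-flat.
\end{enumerate}
\end{lem}

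\subsection{Dualising sheaves}
Let \(A\) be a Cohen-Macaulay local ring with canonical module \(\omega_{A}\). Then \(A\cong\End_{A}(\omega_{A})\) and \(\Ext^{j}_{A}(\omega_{A},\omega_{A})=0\) for \(j>0\). The minimal number of generators of \(\omega_{A}\) is the \emph{type} of \(A\), and \(A\) is Gorenstein if and only if the type is \(1\). If \(\bar{A}\) is a Cohen-Macaulay quotient of dimension \(\dim A-1\), then \(\Ext^{j}_{A}(\bar{A},\omega_{A})\) vanishes for \(j\neq1\) and is a canonical \(\bar{A}\)-module for \(j=1\). See \cite[3.3]{bru/her:98}.

We call \(X\ra S\) \emph{Cohen-Macaulay of dimension \(d\)} if it is flat, separated and of finite type, and the fibres are Cohen-Macaulay of pure dimension \(d\). It is \emph{Gorenstein} if in addition the fibres are Gorenstein. The relative dualising sheaf \(\omega_{X}=\omega_{X/S}\) is coherent and \(S\)-flat, commutes with base change, and gives canonical modules on the fibres \cite[3.5--3.6]{con:00}. It is invertible if and only if \(X\ra S\) is Gorenstein. Let \(q\co Y\ra X\) be a proper \(S\)-morphism, with both \(X\) and \(Y\) Cohen-Macaulay of dimension \(d\) over \(S\). For coherent \(G\) on \(Y\), Grothendieck duality \cite[Chap.\ 4]{lip:09} reads
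\begin{equation}\label{eq.dual}
\Rd q_{*}\Rd\sHom(G,\omega_{Y})\cong\Rd\sHom(\Rd q_{*}G,\omega_{X})\,.
\end{equation}

\subsection{Sheaves on the projective line}
The next lemma is a case of Castelnuovo-Mumford regularity.
\begin{lem}\label{lem.reg}
Let \(R\) be a noetherian ring. A coherent sheaf \(G\) on \(\PP^{1}_{R}\) with \(\cH^{1}(G(-1))=0\) is generated by global sections.
\end{lem}
\begin{proof}
The sequences \(0\ra G(j-1)\ra G(j)^{\oplus2}\ra G(j+1)\ra0\) are exact. Since \(\cH^{2}\) vanishes we get \(\cH^{1}(G(j))=0\) for \(j\geq-1\). So \(\cH^{0}(G(j))^{\oplus2}\ra\cH^{0}(G(j+1))\) is surjective for \(j\geq0\). As \(G(j)\) is globally generated for \(j\gg0\), so is \(G\).
\end{proof}

\section{Bubblings and extensions}
We describe the modifications which lift a closed subscheme to a relatively ample Cartier divisor without changing the cohomology of the structure sheaf. In this section \(X\) is any scheme and \(Z\) is any closed subscheme.

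\begin{defn}\label{def.bubble}
A \emph{bubbling} of \(X\) along \(Z\) is a proper morphism \(q\co Y\ra X\) together with an effective Cartier divisor \(D\subset Y\) such that
\begin{enumerate}
\item[(a)] \(q_{*}\Q_{Y}=\Q_{X}\) and \(\Rd^{i}q_{*}\Q_{Y}=0\) for \(i>0\),
\item[(b)] \(q\) maps \(D\) isomorphically onto \(Z\), and
\item[(c)] \(\Q_{Y}(D)\) is \(q\)-ample.
\end{enumerate}
Isomorphisms of bubblings are over \(X\) and preserve \(D\).

Let \(K\) be an invertible sheaf on \(X\). A \emph{\(Z\)-extension of \(K\)} is an exact sequence of \(\Q_{X}\)-modules \(0\ra K\ra F\ra N\ra0\) where \(N\) is an invertible \(\Q_{Z}\)-module. An isomorphism of \(Z\)-extensions is an isomorphism of the middle terms which is the identity on \(K\).
\end{defn}

Suppose \(K=\Q_{X}\) and let \(U\in\cH^{0}(F)\) be the image of \(1\). Locally \(X=\Spec R\) and \(N\cong R/I\), where \(I\) is the ideal of \(Z\). Let \(V\in F\) lift a generator of \(N\). For \(a\in I\) there is a unique \(\phi(a)\in R\) with \(aV=\phi(a)U\). Then \(\phi\in I^{*}\). If \(aV+bU=0\) in \(F\) then \(a\in I\) and \(b=-\phi(a)\). Hence
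\begin{equation}\label{eq.sym}
\Sym F=R[U,V]/(\ell_{a}\mid a\in I)\quad\text{where}\quad\ell_{a}=aV-\phi(a)U\,.
\end{equation}
A coefficient comparison like the following one is used for unprojection in \cite{pap/rei:04}.

\begin{lem}\label{lem.U}
For every \(j\geq1\) multiplication by \(U\) gives an exact sequence
\begin{equation}\label{eq.U}
0\ra\Sym^{j-1}F\ra\Sym^{j}F\ra N^{\ot j}\ra0\,.
\end{equation}
\end{lem}
\begin{proof}
We have \(\Sym F/(U)=\Sym N\), so only injectivity needs proof. Let \(G\in R[U,V]\) be homogeneous of degree \(j-1\) with \(UG\) in the ideal of \eqref{eq.sym}. Since \(a\mapsto\ell_{a}\) is \(R\)-linear, there are \(a_{i}\in I\) with
\begin{equation*}
UG=\sum_{i=0}^{j-1}\ell_{a_{i}}U^{j-1-i}V^{i}\,.
\end{equation*}
The coefficient of \(V^{j}\) gives \(a_{j-1}=0\), so \(\ell_{a_{j-1}}=0\). The other terms are divisible by \(U\). Cancelling \(U\) shows that \(G\) lies in the ideal.
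\end{proof}

\begin{thm}\label{thm.bubble}
Let \(Z\) be a closed subscheme of \(X\).
\begin{enumerate}
\item[(i)] Sending \(F\) to \(\PP(F)\) with the divisor \(U=0\) is an equivalence from the groupoid of \(Z\)-extensions of \(\Q_{X}\) to the groupoid of bubblings along \(Z\). The inverse sends \((Y,D)\) to \(q_{*}\Q_{Y}(D)\).
\item[(ii)] If \(X\) and \(Z\) are flat over a scheme \(S\), then every bubbling \(Y\) is flat over \(S\). Bubblings, \(Z\)-extensions and the equivalence are preserved by base change on \(S\).
\end{enumerate}
\end{thm}
\begin{proof}
(i) Put \(Y=\PP(F)\). By Lemma \ref{lem.U}, \(U\) defines an effective Cartier divisor \(D\) with \(\Q_{Y}(D)=\Q_{Y}(1)\). Moreover \(D=\Proj\Sym N\cong Z\). This gives (b) and (c). For \(j\geq1\) there is a natural map from \eqref{eq.U} to \(\Rd q_{*}\) of the sequence
\begin{equation}\label{eq.D}
0\ra\Q_{Y}((j-1)D)\ra\Q_{Y}(jD)\ra\Q_{Y}(jD)|_{D}\ra0\,,
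\end{equation}
and it is an isomorphism on the third term. The map \(\Sym^{j}F\ra\Rd q_{*}\Q_{Y}(jD)\) is an isomorphism for \(j\gg0\) by Serre's theorems. By descending induction it is an isomorphism for all \(j\geq0\). The case \(j=0\) is (a), and the case \(j=1\) recovers \(F\).

Conversely, let \((Y,D)\) be a bubbling and let \(N\) be \(\Q_{Y}(D)|_{D}\), regarded as a sheaf on \(Z\). Put \(B_{j}=q_{*}\Q_{Y}(jD)\). By (a), (b) and induction with \eqref{eq.D}, the higher direct images of \(\Q_{Y}(jD)\) vanish for \(j\geq0\), and \(0\ra B_{j-1}\ra B_{j}\ra N^{\ot j}\ra0\) is exact for \(j\geq1\). In particular \(F=B_{1}\) is a \(Z\)-extension of \(\Q_{X}\). Comparison with \eqref{eq.U} shows inductively that \(\Sym^{j}F\ra B_{j}\) is an isomorphism. Since \(q\) is proper, (c) gives \(Y\cong\Proj\bigoplus B_{j}=\PP(F)\), with \(D\) defined by \(U\). Both constructions are natural.

(ii) The sheaves \(N^{\ot j}\) are \(S\)-flat. By \eqref{eq.U} all \(\Sym^{j}F\) are \(S\)-flat, and so is \(Y\). Since \(N\) is \(S\)-flat, a \(Z\)-extension stays exact after base change. Finally \(\PP(F)\) and the zero scheme of \(U\) commute with base change.
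\end{proof}

\begin{rem}\label{rem.fibre}
Locally over \(X\) a bubbling is a closed subscheme of \(\PP^{1}_{X}\), and \(q\) is an isomorphism outside \(Z\). The fibre over \(z\in Z\) is a projective line, unless some \(\phi(a)\) is a unit at \(z\). In that case \(I\) is generated by \(a\) near \(z\), since \(\phi(a)b=a\phi(b)\) for all \(b\in I\), and \(q\) is an isomorphism over a neighbourhood of \(z\).
\end{rem}

\section{Cohen-Macaulay singularities and Knudsen's lemma}
We prove the general form of Knudsen's lemma. It classifies the bubblings of a Cohen-Macaulay pair, and duality then gives their dualising sheaves.

\begin{thm}\label{thm.lemma}
Let \(S\ra R\) be a flat local homomorphism of noetherian local rings with Cohen-Macaulay closed fibre \(A=R\ot_{S}k\). Let \(W\) be an \(S\)-flat finite \(R\)-module with \(W\ot_{S}k\cong\omega_{A}\). Let \(\bar{R}=R/I\) be \(S\)-flat with closed fibre \(\bar{A}\) Cohen-Macaulay of dimension \(\dim A-1\). Put \(\bar{W}=\Ext^{1}_{R}(\bar{R},W)\).
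\begin{enumerate}
\item[(i)] The module \(\bar{W}\) is \(S\)-flat and commutes with base change. Its closed fibre is \(\omega_{\bar{A}}\).
\item[(ii)] We have \(\Hom_{R}(\bar{R},R)=0\), and there are isomorphisms
\begin{equation*}
I^{*}/R\cong\Ext^{1}_{R}(\bar{R},R)\cong\Hom_{R}(W,\bar{W})\,.
\end{equation*}
The second sends \(\xi\) to \(w\mapsto w_{*}\xi\), where \(w\in W\) is regarded as a map \(R\ra W\).
\item[(iii)] The module \(I^{*}\) is isomorphic to the module of elements \(f\) in the total quotient ring of \(R\) with \(fI\subseteq R\).
\item[(iv)] If \(S\ra\bar{R}\) is an isomorphism, then \(I^{*}/R\cong\Hom_{S}(W/IW,S)\). In this case \(I^{*}\ot_{S}k\ra\m_{A}^{*}\) is surjective if and only if \(W/IW\) is a free \(S\)-module.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply Lemma \ref{lem.bc} (ii) to \(\bar{R}\) and \(W\).

(ii) Lemma \ref{lem.bc} (i) shows that \(\Hom_{R}(\bar{R},R)\), \(\Hom_{R}(\bar{R},W)\) and \(\Ext^{1}_{R}(W,W)\) vanish. Dualising \(0\ra I\ra R\ra\bar{R}\ra0\) gives the first isomorphism. By Lemma \ref{lem.bc} (ii), \(\End_{R}(W)\) is \(S\)-flat with closed fibre \(A\). Hence \(R\ra\End_{R}(W)\) is an isomorphism.

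Choose generators \(w_{1},\dots,w_{a}\) of \(W\) and an exact sequence \(R^{c}\ra R^{b}\ra R^{a}\ra W\ra0\) extending them. Applying \(\Hom_{R}(-,W)\) gives an exact sequence
\begin{equation*}
0\ra R\xrightarrow{(w_{i})}W^{a}\ra W^{b}\ra W^{c}\,.
\end{equation*}
Put \(B_{1}=W^{a}/R\subseteq W^{b}\) and \(B_{2}=W^{b}/B_{1}\subseteq W^{c}\). Then \(\Hom_{R}(\bar{R},B_{i})=0\) for \(i=1,2\). So \(\Ext^{1}_{R}(\bar{R},R)\) is the kernel of \(\bar{W}^{a}\ra\Ext^{1}_{R}(\bar{R},B_{1})\), and \(\Ext^{1}_{R}(\bar{R},B_{1})\) injects into \(\bar{W}^{b}\). It follows that \(\xi\mapsto((w_{i})_{*}\xi)_{i}\) identifies \(\Ext^{1}_{R}(\bar{R},R)\) with \(\ker(\bar{W}^{a}\ra\bar{W}^{b})=\Hom_{R}(W,\bar{W})\).

(iii) The ideal \(IA\) has grade one, so some \(x\in I\) is \(A\)-regular. By flatness \(x\) is \(R\)-regular. Any \(\phi\in I^{*}\) is multiplication by \(\phi(x)/x\), and by no other element of the total quotient ring.

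(iv) By (i), \(\bar{W}\) is a free \(S\)-module of rank one, so the formula follows from (ii). The isomorphisms in (ii) are compatible with the base change maps. Put \(Q=W/IW\). Then \(I^{*}\ot_{S}k\ra\m_{A}^{*}\) is surjective if and only if \(\Hom_{S}(Q,S)\ra\Hom_{S}(Q,k)\) is. This holds if \(Q\) is free. Conversely, lifting a basis of \(\Hom_{S}(Q,k)\) gives a surjection \(Q\ra S^{r}\), where \(r\) is the minimal number of generators of \(Q\). Hence \(Q\) is free.
\end{proof}

\begin{rem}
If \(A\) is Gorenstein one can take \(W=R\). For a section we then get \(I^{*}/R\cong S\), compatibly with base change, as in \cite[6.1]{ile:14}. There base change is deduced from the fact that \(I\) is stably reflexive. That property forces \(k\) to have finite Gorenstein dimension over \(A\), so it holds only if \(A\) is Gorenstein \cite[4.20]{aus/bri:69}.
\end{rem}

For the rest of the section \(X\ra S\) is Cohen-Macaulay of dimension \(d\), and \(Z\subset X\) is a closed subscheme with ideal \(\I\) which is Cohen-Macaulay of dimension \(d-1\) over \(S\). We put \(\omega_{Z}=\sExt^{1}(\Q_{Z},\omega_{X})\). The \emph{class} of a \(Z\)-extension \(0\ra K\ra F\ra N\ra0\) is the connecting map
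\begin{equation*}
e\co\omega_{X}\ot K^{-1}=\sHom(K,\omega_{X})\longrightarrow\sExt^{1}(N,\omega_{X})=\omega_{Z}\ot N^{-1}\,.
\end{equation*}
The class of a bubbling is the class of the corresponding extension of \(\Q_{X}\).

\begin{cor}\label{cor.class}
The groupoid of \(Z\)-extensions of \(K\) is equivalent to the groupoid of pairs \((N,e)\), where \(N\) is an invertible \(\Q_{Z}\)-module and \(e\co\omega_{X}\ot K^{-1}\ra\omega_{Z}\ot N^{-1}\) is any \(\Q_{X}\)-linear map. The equivalence commutes with base change.
\end{cor}
\begin{proof}
By Theorem \ref{thm.lemma} (ii), \(\sHom(N,K)=0\). So an isomorphism of extensions is determined by its effect on \(N\), and \(\Ext^{1}(N,K)=\cH^{0}(\sExt^{1}(N,K))\). The connecting map is given by push-out. Hence Theorem \ref{thm.lemma} (ii), applied to the stalks, shows that the class identifies \(\sExt^{1}(N,K)\) with \(\sHom(\omega_{X}\ot K^{-1},\omega_{Z}\ot N^{-1})\). Push-out commutes with base change, and so does \(\omega_{Z}\) by Theorem \ref{thm.lemma} (i).
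\end{proof}

\begin{prop}\label{prop.dual}
Let \(q\co Y\ra X\) be a bubbling along \(Z\) with divisor \(D\).
\begin{enumerate}
\item[(i)] The morphism \(Y\ra S\) is Cohen-Macaulay of dimension \(d\).
\end{enumerate}
Let \(L\) be an invertible sheaf on \(Y\) such that \(K=q_{*}L\) is invertible and \(\Rd^{1}q_{*}L=0\). Let \(e\) be the class of the \(Z\)-extension \(0\ra K\ra q_{*}L(D)\ra L(D)|_{D}\ra0\).
\begin{enumerate}
\item[(ii)] We have \(q_{*}(\omega_{Y}\ot L^{-1})\cong\omega_{X}\ot K^{-1}\). The adjoint map
\begin{equation*}
\tau\co q^{*}(\omega_{X}\ot K^{-1})\longrightarrow\omega_{Y}\ot L^{-1}
\end{equation*}
is surjective if and only if \(e\) is surjective.
\item[(iii)] If \(X\ra S\) is Gorenstein and \(e\) is surjective, then \(Y\ra S\) is Gorenstein and \(\tau\) is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Theorem \ref{thm.bubble} (ii) we may assume that \(S\) is the spectrum of a field. It suffices to consider a closed point \(y\in Y\) over a point \(z\in Z\). Put \(R=\Q_{X,z}\), \(\bar{R}=\Q_{Z,z}\) and \(P=\Sym F_{z}\), and let \(\mathfrak{M}\) be the homogeneous maximal ideal of \(P\). There is an exact sequence
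\begin{equation*}
0\ra V\bar{R}[V]\ra P/(U)\ra R\ra0\,.
\end{equation*}
The outer terms are Cohen-Macaulay of dimension \(d\) at \(\mathfrak{M}\), hence so is the middle term. By Lemma \ref{lem.U}, \(P_{\mathfrak{M}}\) is Cohen-Macaulay of dimension \(d+1\). The point \(y\) is a homogeneous prime \(\mathfrak{p}\subset\mathfrak{M}\) with \(\dim P/\mathfrak{p}=1\). So \(P_{\mathfrak{p}}\) is Cohen-Macaulay of dimension \(d\). This ring is the localisation of \(\Q_{Y,y}[t,t^{-1}]\) at the extension of the maximal ideal. Hence \(\Q_{Y,y}\) is Cohen-Macaulay of dimension \(d\).

(ii) The fibres of \(q\) have dimension at most one, so \(\Rd^{i}q_{*}=0\) for \(i\geq2\). Put \(G=\omega_{Y}\ot L^{-1}\). The first claim is \eqref{eq.dual} for \(L\). Since \(\Rd^{1}q_{*}L(D)=0\), \eqref{eq.dual} for \(L(D)\) gives
\begin{equation*}
\Rd^{1}q_{*}G(-D)\cong\sExt^{1}(q_{*}L(D),\omega_{X})\cong\coker e\,.
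\end{equation*}
If \(e\) is surjective then \(\tau\) is surjective by Lemma \ref{lem.reg} and Remark \ref{rem.fibre}. Conversely, suppose \(\tau\) is surjective. Locally over \(X\) the sheaf \(G(-D)\) is then a quotient of a sum of copies of \(\Q_{Y}(-D)\). Conditions (a) and (b) in Definition \ref{def.bubble} give \(\Rd^{1}q_{*}\Q_{Y}(-D)=0\). Hence \(\Rd^{1}q_{*}G(-D)=0\).

(iii) By (ii), \(\omega_{Y}\) is locally cyclic. So the fibres of \(Y\) are Gorenstein and \(\omega_{Y}\) is invertible. A surjection of invertible sheaves is an isomorphism.
\end{proof}

\begin{cor}\label{cor.gor}
Suppose \(X\) and \(Z\) are Gorenstein over \(S\). Up to isomorphism, \(K\ot\I^{*}\) is the only \(Z\)-extension of \(K\) with surjective class. The scheme \(Y=\PP(\I^{*})\) is flat and Gorenstein over \(S\), it commutes with base change, and \(\omega_{Y}\cong q^{*}\omega_{X}\).
\end{cor}
\begin{proof}
We may assume \(K=\Q_{X}\). Both \(\omega_{X}|_{Z}\) and \(\omega_{Z}\) are invertible on \(Z\). By Corollary \ref{cor.class} there is a unique extension \(F\) with surjective class, and it commutes with base change. The map \(F\ra\I^{*}\), \(f\mapsto(a\mapsto af)\), is the identity on \(\Q_{X}\). Up to sign, the induced map \(N\ra\I^{*}/\Q_{X}\cong\sHom(\omega_{X},\omega_{Z})\) is given by the class, so it is an isomorphism. Hence \(F\cong\I^{*}\). Now apply Proposition \ref{prop.dual} with \(L=\Q_{Y}\).
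\end{proof}

\section{Stabilisation of pointed curves}
We classify the stabilisations of a pointed curve and determine when they can be chosen functorially. A \emph{curve} over \(S\) is a flat, separated morphism \(C\ra S\) of finite type such that all irreducible components of the fibres have dimension one. Embedded points are allowed. The curve is \emph{\(n\)-pointed} if it has \(n\geq0\) disjoint sections \(\sigma_{i}\) in the smooth locus. Their sum is a Cartier divisor \(\Sigma\). Let \(\Delta\) be any further section and put \(Z=\Delta(S)\).

\begin{defn}\label{def.stab}
A \emph{marked bubbling} at \(\Delta\) is a bubbling \(q\co C^{s}\ra C\) along \(Z\) together with liftings \(\sigma_{i}^{s}\) of the \(\sigma_{i}\) which are disjoint from \(D\). We write \(\Sigma^{s}\) for their union and \(\Delta^{s}\) for the section with image \(D\). A marked bubbling is a \emph{stabilisation} if, for each geometric point \(\bar{t}\) of \(S\), the fibre \(C^{s}_{\bar{t}}\) has only finitely many automorphisms over \(C_{\bar{t}}\) which fix the \(n+1\) points.
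\end{defn}

\begin{lem}\label{lem.marked}
The groupoid of marked bubblings is equivalent to the groupoid of \(Z\)-extensions of \(\Q_{C}(-\Sigma)\), compatibly with base change. A marked bubbling is a stabilisation if and only if, in each geometric fibre, the local ring at \(\Delta\) has depth one and the extension does not split.
\end{lem}
\begin{proof}
Let \(C^{s}=\PP(F)\) as in Theorem \ref{thm.bubble}. A lifting of \(\Sigma\) to \(C^{s}\setminus D\) is the same as a map \(r\co F\ra\Q_{\Sigma}\) with \(r(U)=1\). The kernel \(F'\) of \(r\) is a \(Z\)-extension of \(\Q_{C}(-\Sigma)\). Conversely, \(F\) and \(r\) are recovered from \(F'\) by push-out along \(\Q_{C}(-\Sigma)\ra\Q_{C}\). This gives the equivalence, and push-out commutes with base change.

Let \(S=\Spec k\) with \(k\) algebraically closed, let \(A\) be the local ring at \(\Delta\), and let \(\xi\in\Ext^{1}_{A}(k,A)\) be the element given by \(F'\). An automorphism of the extension acts on \(N=k\) by a scalar \(\lambda\in k^{\times}\). The scalar \(\lambda\) occurs if and only if \(\lambda\xi=\xi\). The automorphisms with \(\lambda=1\) form the vector space \(\Hom_{A}(k,A)\). So the group is finite if and only if \(\Hom_{A}(k,A)=0\) and \(\xi\neq0\).
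\end{proof}

\begin{thm}\label{thm.main}
Let \(C\ra S\) be an \(n\)-pointed curve. In \textup{(i)--(iii)} assume that it is Cohen-Macaulay.
\begin{enumerate}
\item[(i)] Stabilisations at \(\Delta\) have no non-trivial automorphisms. Their isomorphism classes correspond bijectively, and compatibly with base change, to the invertible quotients of \(\Delta^{*}\omega_{C}(\Sigma)\). Thus \(\PP(\omega_{C}(\Sigma))\) represents the functor of sections equipped with a stabilisation.
\item[(ii)] Every stabilisation \(C^{s}\) is an \((n+1)\)-pointed Cohen-Macaulay curve over \(S\), and there is a natural surjection \(q^{*}\omega_{C}(\Sigma)\ra\omega_{C^{s}}(\Sigma^{s})\).
\item[(iii)] If \(C\ra S\) is Gorenstein, the unique stabilisation is Knudsen's
\begin{equation*}
C^{s}=\PP\bigl(\coker\{\Q_{C}\ra\I^{*}\oplus\Q_{C}(\Sigma)\}\bigr)\,,
\end{equation*}
where \(\I\) is the ideal of \(\Delta\). It is Gorenstein over \(S\), and the map in \textup{(ii)} is an isomorphism.
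\item[(iv)] For an arbitrary curve the following are equivalent:
\begin{enumerate}
\item[(a)] \(C\ra S\) is Gorenstein.
\item[(b)] Every section of every base change of \(C\) has exactly one stabilisation.
\item[(c)] The diagonal section of \(C\times_{S}C\ra C\) has a stabilisation.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Theorem \ref{thm.lemma} (i), \(\omega_{Z}\) is invertible on \(Z\cong S\). Put \(M=\omega_{Z}\ot N^{-1}\). By Lemma \ref{lem.marked} and Corollary \ref{cor.class}, marked bubblings are equivalent to maps \(e\co\Delta^{*}\omega_{C}(\Sigma)\ra M\) to invertible sheaves on \(S\). The stabilisations are those for which \(e\) is non-zero at each geometric point, that is, surjective. A surjection has no non-trivial automorphisms.

(ii) By Proposition \ref{prop.dual} (i), \(C^{s}\) is a Cohen-Macaulay curve. The sections are disjoint. We check on a geometric fibre that they lie in the smooth locus. The reduced point \(\Delta^{s}\) is a Cartier divisor, so it is a smooth point. If \(\sigma_{i}\neq\Delta\) then \(q\) is an isomorphism near \(\sigma_{i}^{s}\). If \(\sigma_{i}=\Delta\), the local ring \(A\) at this point is a discrete valuation ring, say with parameter \(t\). The extension \(F'\) of \(k\) by \(tA\) is generated by \(tU\) and an element \(V\) with \(tV=c\cdot tU\). Here \(c\) is a unit since \(F'\) does not split. By \eqref{eq.sym}, \(C^{s}\setminus D\) is given over \(A\) by
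\begin{equation*}
A[v]/(t(v-c))\,,\qquad v=V/U\,.
\end{equation*}
As \(r(V)=0\), the point \(\sigma_{i}^{s}\) is \(t=v=0\). Its local ring is \(k[v]_{(v)}\), which is regular.

Now put \(L=\Q_{C^{s}}(-\Sigma^{s})\). Since \(\Sigma^{s}\ra\Sigma\) is an isomorphism, \(q_{*}L=\Q_{C}(-\Sigma)\) and \(\Rd^{1}q_{*}L=0\). Moreover \(q_{*}L(D)=\ker r=F'\), which has surjective class. Proposition \ref{prop.dual} (ii) gives the surjection.

(iii) By Corollary \ref{cor.gor}, \(F'=\I^{*}(-\Sigma)\). So \(F(\Sigma)\) is the push-out of \(\I^{*}\leftarrow\Q_{C}\ra\Q_{C}(\Sigma)\), which is the stated cokernel, and \(\PP(F)=\PP(F(\Sigma))\). The rest is Proposition \ref{prop.dual} (iii).

(iv) An invertible sheaf has exactly one invertible quotient, so (a) implies (b). Clearly (b) implies (c). Assume (c). By base change, each closed point of each geometric fibre has a stabilisation. By Lemma \ref{lem.marked} the fibres are Cohen-Macaulay. The pull-back of \(\omega_{C\times_{S}C/C}\) by the diagonal is \(\omega_{C}\). So by (i), \(\omega_{C}(\Sigma)\) has an invertible quotient on \(C\). If \(A\) is a local ring of a fibre, then \(A\) is a direct summand of \(\omega_{A}\). Since \(\End_{A}(\omega_{A})=A\) has no non-trivial idempotents, \(\omega_{A}\cong A\).
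\end{proof}

A choice of stabilisations for all sections, compatible with base change, is the same as a stabilisation of the diagonal. So by (iv) there is no such choice once one fibre has a non-Gorenstein point. Over a field, the stabilisations at a rational Cohen-Macaulay point of type \(r\) form a \(\PP^{r-1}\).

\begin{ex}\label{ex.axes}
Let \(A=k[x_{1},x_{2},x_{3}]/(x_{1}x_{2},x_{1}x_{3},x_{2}x_{3})\), which has type \(2\) at the origin. The extensions are given by \(\phi(x_{i})=\lambda_{i}x_{i}\) with \(\lambda_{i}\in k\), and split when \(\lambda_{1}=\lambda_{2}=\lambda_{3}\). The chart \(U\neq0\) has the equations \(x_{i}(v-\lambda_{i})=0\). So the three axes are attached to a line at the points \(v=\lambda_{i}\), and \(\Delta^{s}\) is the point \(v=\infty\). The \(\PP^{1}\) of stabilisations is parametrised by the cross-ratio of these four points.
\end{ex}

\begin{rem}
For smoothable singularities the necessity of the Gorenstein condition does not depend on the details of Definition \ref{def.stab}. Let \(C\) be a curve over a discrete valuation ring, with smooth generic fibre and geometrically reduced closed fibre. Then \(C\) is a normal surface, and the smooth locus \(C^{\circ}\) has finite complement. Suppose \(C'\ra C\times_{S}C\) is any morphism of curves over \(C\) which is an isomorphism over the open subset \(C^{\circ}\) of the base. Suppose also that the diagonal lifts to the smooth locus of \(C'\). The conormal sheaf of the lifting is invertible on \(C\) and agrees with \(\omega_{C}\) on \(C^{\circ}\). As \(\omega_{C}\) is reflexive, it is invertible.
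\end{rem}

\section{Versal families}
We show that a versal family for a curve gives versal families for all its bubblings. Fix a noetherian local ring \(\Lambda\) with algebraically closed residue field \(k\). All local rings in this section are local \(\Lambda\)-algebras with residue field \(k\). A flat family \(\X\) over a local ring \(S\) is \emph{formally versal} if the following holds. Given a surjection \(B'\ra B\) of artinian local rings, a map \(S\ra B\) and a deformation \(\X'\) of \(\X_{B}\) over \(B'\), there is a lifting \(S\ra B'\) and an isomorphism \(\X_{B'}\cong\X'\) which extends the identity of \(\X_{B}\).

Let \(\X\ra\Spec S\) be a Cohen-Macaulay curve with closed fibre \(X\). Let \(T\) be \(\VV(\omega_{\X})\) or \(\PP(\omega_{\X})\). The curve \(\X_{T}\ra T\) has a tautological section \(\Delta\), and a tautological map from \(\Delta^{*}\omega\) to \(\Q_{T}\), respectively to \(\Q_{T}(1)\). Corollary \ref{cor.class} gives a bubbling \(\Y\ra\X_{T}\). Every bubbling of \(X\) at a closed point is a fibre of the family over \(\VV(\omega_{\X})\).

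\begin{thm}\label{thm.versal}
Suppose \(\X\) is formally versal. Let \(t\) be a \(k\)-point of \(T\) over the closed point of \(\Spec S\), and put \(Y=\Y_{t}\). Then the family \(\Y\) over \(\Q_{T,t}\) is formally versal for \(Y\).

In particular, if \(X\) is Gorenstein and \(x\in X(k)\), then \(\Q_{\X,x}\) is the base of a formally versal family for the stabilisation of \(X\) at \(x\).
\end{thm}
\begin{proof}
Let \(B'\ra B\) be as above, let \(\alpha\co\Spec B\ra T\) be centred at \(t\), and let \(\Y'\) be a deformation of \(\Y_{B}\) over \(B'\). The section \(D\) of \(\Y_{B}\) lies in the smooth locus. So it lifts to a section \(D'\) of \(\Y'\), which is a Cartier divisor.

We blow down the deformation as in \cite{wah:76}. Let \(q\co Y\ra X\) be the bubbling, and let \(\X'\) be the space \(X\) with the sheaf of rings \(q_{*}\Q_{\Y'}\). For a finite \(B'\)-module \(Q\), induction on the length shows that \(\Rd^{i}q_{*}(\Q_{\Y'}\ot Q)=0\) for \(i>0\). So the functor \(Q\mapsto q_{*}(\Q_{\Y'}\ot Q)\) is exact, and therefore equals \(\Q_{\X'}\ot_{B'}-\). Hence \(\Q_{\X'}\) is flat over \(B'\) and reduces to \(q_{*}\Q_{\Y_{B}}=\Q_{\X_{B}}\). Thus \(\X'\) is a deformation of \(\X_{B}\). Properness and ampleness are not affected by nilpotents. So \((\Y',D')\) is a bubbling of \(\X'\) along a section \(\Delta'\).

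By versality there is a lifting \(S\ra B'\) with \(\X_{B'}\cong\X'\). Then \(\Delta'\) gives a map \(\Spec B'\ra\X\). The class \(e'\co\Delta'^{*}\omega_{\X'}\ra M'\) of \(\Y'\) reduces to the class of \(\Y_{B}\). If \(T=\PP(\omega_{\X})\) then \(e'\) is surjective by Nakayama's lemma. If \(T=\VV(\omega_{\X})\) we lift the given trivialisation of \(M'\ot B\) to \(M'\). In both cases \(e'\) defines a lifting \(\Spec B'\ra T\) of \(\alpha\). By Corollary \ref{cor.class} and Theorem \ref{thm.bubble} it induces \(\Y'\), by an isomorphism which extends the identity of \(\Y_{B}\). In the Gorenstein case \(\PP(\omega_{\X})=\X\).
\end{proof}

If \(X\) is reduced, so is \(Y\). For a reduced curve, the map from its deformations to the deformations of its singular points is smooth \cite[Deformation Problems]{stacks}. So in this case \(\Y\) is also formally versal for the singularities of \(Y\).

\begin{ex}
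For the singularity \(A_{m}\), given by \(y^{2}=x^{m+1}\), take \(\phi(x)=y\) and \(\phi(y)=x^{m}\). By \eqref{eq.sym} the stabilisation has the equation \(x(v^{2}-x^{m-1})=0\). For \(m\geq3\) this is the singularity \(D_{m+1}\). Up to smooth factors, Theorem \ref{thm.versal} recovers \cite[6.1]{fed:14}. The example also shows why the contraction map in \cite{per:23} need not be surjective.
\end{ex}

\section{The stabilisation map}
We construct the inverse of stabilisation for proper curves. As in \cite{knu:83,per:23} the contraction is \(\Proj\) of a section ring. Irreducible components are given their reduced structure. A \emph{polarised curve} is a proper Cohen-Macaulay curve with a relatively ample invertible sheaf \(H\).

\begin{defn}
An \emph{almost polarised curve} is a proper Cohen-Macaulay curve \(\pi'\co C'\ra S\) with a section \(\Delta'\) in the smooth locus and an invertible sheaf \(H'\), subject to the following condition on each geometric fibre. The degree of \(H'\) is positive on every component, except possibly on the component \(E\) through \(\Delta'\). In the exceptional case \(E\cong\PP^{1}\), the degree on \(E\) is zero, and \(E\) meets another component.
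\end{defn}

Note that \(H'(\Delta')\) is relatively ample. A bubbling of a polarised curve \((C,H)\) along a section is almost polarised by \(q^{*}H\). Indeed, in a geometric fibre \(q\) contracts at most one component by Remark \ref{rem.fibre}. This is a projective line through \(D\), and it meets the strict transform of every component of \(C\) through its image.

\begin{prop}\label{prop.contr}
Let \((C',\Delta',H')\) be an almost polarised curve. There is a polarised curve \((C,H)\) and a morphism \(q\co C'\ra C\) with \(q^{*}H\cong H'\), such that \(q\) is a bubbling along the section \(q\Delta'\) with divisor \(\Delta'(S)\). The pair \((C,q)\) is unique up to unique isomorphism and commutes with base change.
\end{prop}
\begin{proof}
If \(q\) exists, the projection formula identifies it with the canonical map to
\begin{equation*}
C=\Proj\bigoplus_{m\geq0}\pi'_{*}H'^{m}\,.
\end{equation*}
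It is also an epimorphism of schemes. This gives uniqueness.

We claim that on a geometric fibre \(H'^{m}\) is globally generated and \(\cH^{1}(H'^{m})=0\) for \(m\gg0\). This is clear if \(H'\) is ample. Otherwise let \(J\) be the ideal of \(E\). Since \(E\) contains a smooth point of the fibre, \(J\) vanishes at the generic point of \(E\). So \(H'\) is ample on the support of \(J\). The claim follows from Serre's theorems and the sequence
\begin{equation*}
0\ra J\ot H'^{m}\ra H'^{m}\ra\Q_{\PP^{1}}\ra0\,.
\end{equation*}
By cohomology and base change, the two properties hold for two consecutive exponents over a neighbourhood of any given point of \(S\). If they hold for \(a\) and \(b\), they hold for \(a+b\), since on each fibre \(H'^{a+b}\) is a quotient of a sum of copies of \(H'^{b}\). As \(S\) is quasi-compact, they hold on all fibres for \(m\gg0\). For such \(m\) the sheaf \(\pi'_{*}H'^{m}\) is locally free, commutes with base change, and generates \(H'^{m}\).

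It follows that \(C\) is flat over \(S\) and commutes with base change. For every \(m\gg0\) the canonical map \(q\co C'\ra C\) is the Stein factorisation of \(C'\ra\PP(\pi'_{*}H'^{m})\). So \(\pi\co C\ra S\) is proper, \(q_{*}\Q_{C'}=\Q_{C}\), and \(H'^{m}\cong q^{*}M_{m}\) with \(M_{m}\) relatively ample. Put \(H=M_{m+1}\ot M_{m}^{-1}\). Then \(q^{*}H\cong H'\) and \(H^{m}\cong M_{m}\), so \(H\) is relatively ample. For \(m\gg0\) the Leray spectral sequence gives
\begin{equation*}
\pi_{*}(\Rd^{1}q_{*}\Q_{C'}\ot H^{m})\cong\Rd^{1}\pi'_{*}H'^{m}=0\,.
\end{equation*}
Hence \(\Rd^{1}q_{*}\Q_{C'}=0\). The higher direct images vanish for dimension reasons. Since \(H'(\Delta')\) is ample over \(S\), the divisor \(\Delta'(S)\) is \(q\)-ample. So \(q\) is a bubbling.

It remains to see that \(C\) is a Cohen-Macaulay curve. On a geometric fibre either \(q\) is an isomorphism, or it contracts \(E\) to a point \(x\) and is an isomorphism elsewhere. A section of \(\Q_{C}\) supported at \(x\) is a function \(f\) on \(C'\) supported on \(E\). Its restriction to \(E\) is constant, and its value is zero where \(E\) meets another component. As \(C'\) is reduced at the generic point of \(E\), the support of \(f\) is finite. So \(f=0\), and \(\Q_{C,x}\) has depth one.
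\end{proof}

\begin{thm}\label{thm.polarised}
Bubbling gives an equivalence between the following categories fibred in groupoids:
\begin{enumerate}
\item[(a)] Polarised curves \((C,H)\) with a section \(\Delta\) and a map \(e\co\Delta^{*}\omega_{C}\ra M\) to an invertible sheaf on the base.
\item[(b)] Almost polarised curves.
\end{enumerate}
In other words, \textup{(b)} is the stack \([\VV(\omega)/\mathbb{G}_{m}]\) over the universal polarised curve. The stabilisations form the open substack \(\PP(\omega)\).
\end{thm}
\begin{proof}
By Proposition \ref{prop.contr}, and since \(q^{*}\) is fully faithful on invertible sheaves, (b) is equivalent to the category of polarised curves with a section and a bubbling along it. Now apply Theorem \ref{thm.bubble}, Corollary \ref{cor.class} and Theorem \ref{thm.main} (i).
\end{proof}

The polarisation cannot be omitted. In Example \ref{ex.axes} with distinct \(\lambda_{i}\), the same pointed curve is a stabilisation both of the three axes and of itself. For Gorenstein curves the log dualising sheaf makes the choice.

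Let \(\G_{g,n}\) be the fibred category of proper \(n\)-pointed Gorenstein curves \(C\ra S\) such that \(\omega_{C}(\Sigma)\) is relatively ample and the geometric fibres are connected with \(\chi(\Q)=1-g\). Let \(\mathscr{C}_{g,n}\) be the universal curve. Its objects are those of \(\G_{g,n}\) with an arbitrary extra section.

\begin{thm}\label{thm.iso}
If \(2g-2+n>0\), stabilisation is an equivalence \(s\co\mathscr{C}_{g,n}\ra\G_{g,n+1}\).
\end{thm}
\begin{proof}
By Theorem \ref{thm.main}, \(C^{s}\) is a Gorenstein curve which commutes with base change, and \(\omega_{C^{s}}(\Sigma^{s})\cong q^{*}\omega_{C}(\Sigma)\). So \(\omega_{C^{s}}(\Sigma^{s})\) is an almost polarisation and \(\omega_{C^{s}}(\Sigma^{s}+\Delta^{s})\) is ample. Connectedness and \(\chi(\Q)\) are preserved by Definition \ref{def.bubble} (a). Hence \(s\) is a morphism of fibred categories.

An isomorphism \(C_{1}^{s}\cong C_{2}^{s}\) of \((n+1)\)-pointed curves preserves the almost polarisations. By Proposition \ref{prop.contr} it descends to a unique isomorphism \(C_{1}\cong C_{2}\), which preserves the sections. Since stabilisations have no automorphisms, it is the only lifting of that isomorphism. So \(s\) is fully faithful.

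Let \(C'\) be an object of \(\G_{g,n+1}\). Let \(\Delta'\) be the last section and \(\Sigma'\) the sum of the other sections \(\sigma_{i}'\). We show that \(H'=\omega_{C'}(\Sigma')\) is an almost polarisation. Consider a geometric fibre. As \(H'(\Delta')\) is ample, \(H'\) has positive degree on all components other than the component \(E\) through \(\Delta'\), and \(\deg_{E}H'\geq0\). Suppose \(\deg_{E}H'=0\). If \(C'\) were irreducible it would be reduced, being Cohen-Macaulay with a smooth point. The degree would then be \(2g-2+n>0\). So \(E\) meets another component at some point \(y\).

Let \(J\) be the ideal of \(E\). Then \(\omega_{E}=\sHom(\Q_{E},\omega_{C'})=\Ann(J)\,\omega_{C'}\). The induced map \(\omega_{E}\ra\omega_{C'}|_{E}\) is generically an isomorphism, and it is injective because \(\omega_{E}\) is torsion free. It is not surjective, since \(J_{y}\neq0\). Comparing Euler characteristics gives
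\begin{equation*}
2p_{a}(E)-2<\deg_{E}\omega_{C'}\leq\deg_{E}H'=0\,.
\end{equation*}
Hence \(E\cong\PP^{1}\), as required. Moreover \(\deg_{E}\omega_{C'}\geq-1\), so \(E\) contains at most one point of \(\Sigma'\).

Let \(q\co C'\ra C\) and \(H\) be given by Proposition \ref{prop.contr}. Put \(\sigma_{i}=q\sigma_{i}'\) and \(\Delta=q\Delta'\). By the last observation the \(\sigma_{i}\) are disjoint. Let \(\Sigma\) be their union, with ideal \(\I_{\Sigma}\). Then \(q_{*}\Q_{C'}(-\Sigma')=\I_{\Sigma}\) and \(\Rd^{1}q_{*}\Q_{C'}(-\Sigma')=0\). By \eqref{eq.dual} and the projection formula,
\begin{equation}\label{eq.omega}
\omega_{C}\cong q_{*}\omega_{C'}\cong q_{*}\bigl(q^{*}H(-\Sigma')\bigr)\cong H\ot\I_{\Sigma}\,.
\end{equation}
The same formula holds on each geometric fibre. So the fibres are Gorenstein outside \(\Sigma\). Let \(A\) be the local ring of a geometric fibre at a point \(\sigma_{i}\). By \eqref{eq.omega}, \(\m_{A}\cong\omega_{A}\), so \(\End_{A}(\m_{A})=A\). On the other hand \(\m_{A}^{*}/A\cong\Ext^{1}_{A}(k,A)\neq0\). Thus some \(\phi\in\m_{A}^{*}\) takes a unit as value, and \(\m_{A}\) is principal as in Remark \ref{rem.fibre}. So \(A\) is regular and the \(\sigma_{i}\) lie in the smooth locus.

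Now \eqref{eq.omega} gives \(\omega_{C}(\Sigma)\cong H\), so \((C,\sigma_{i},\Delta)\) is an object of \(\mathscr{C}_{g,n}\). The curve \(C'\) is a marked bubbling of it. For \(L=\Q_{C'}(-\Sigma')\) we have \(\omega_{C'}\ot L^{-1}\cong q^{*}H\), so the map \(\tau\) of Proposition \ref{prop.dual} (ii) is surjective. Hence the class is surjective, and \(C'\) is the stabilisation.
\end{proof}

\begin{cor}
If \(2g-2+n>0\), there is a forgetful morphism \(\G_{g,n+1}\ra\G_{g,n}\) which is representable, projective and flat with Gorenstein fibres. A curve in \(\G_{g,n+1}\) is reduced, respectively smoothable, if and only if its image is.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{thm.iso}. A Cohen-Macaulay curve is reduced if it is generically reduced, and the inserted line contains a smooth point. This settles reducedness. The forgetful morphism is open, so the inverse image of the closure of the locus of smooth curves is the closure of its inverse image. The smooth \((n+1)\)-pointed curves form a dense subset of that inverse image.
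\end{proof}

\begin{ex}
Let \(C'\) consist of \(m+1\geq3\) projective lines through an elliptic \((m+1)\)-fold point, with one marked point on each line. Forgetting the last point contracts its line. The result has a Gorenstein singularity of genus one with \(m\) branches, which is the elliptic \(m\)-fold point by \cite[Appendix A]{smy:11}. So Theorem \ref{thm.versal} gives, up to smooth factors, the inductive structure found in \cite{lek/pol:19,ste:25}. The elliptic \(4\)-fold point is a complete intersection, while the \(5\)-fold point is not. Thus the complete intersection property of stabilised plane curves \cite[6.11]{ile:14}, from which flatness is deduced there, already fails for space curves.
\end{ex}

\end{document}
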